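# EXACT THRESHOLDS FOR FERROMAGNETISM AND PHASE SEPARATION IN A CHAIN WITH ARBITRARY CORRELATED HOPPING

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electron chain with correlated hopping $t_1$ and hole-hole interaction $V$ was solved by Alcaraz and Bariev at $t_1=1$, in the sector where all holes are paired. We obtain exact ground-state results for every $0\le t_1\le 1$, with no restriction on the states. Electrons and holes separate completely if and only if $V\ge\sqrt{1+(1-t_1)^2}$. A fully polarized state minimizes the energy at every density if and only if $V\le t_1-2$, and the ground-state energy is then found in closed form. At $t_1=1$ the paired solution is shown to give the true ground-state energy for $V>-2/9$, whereas its Mott phase always lies above a ferromagnetic metal.

&nbsp;

Hopping amplitudes that depend on the occupation of nearby orbitals can bind holes into pairs, and Hirsch proposed this as a mechanism of superconductivity [1]. In one dimension the mechanism is realized by the integrable Bariev chain [2,3]. Alcaraz and Bariev [4] added a static interaction $V$ between holes and applied the Bethe ansatz at the point $t_1=1$, keeping only states in which all holes are paired. They found phase separation for $V>1$, gapless phases for $|V|<1$, and a Mott transition at hole density $2/3$ for $V<-1$. They conjectured that this picture persists for $t_1<1$.

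Later work has shown that the omitted states matter. Chhajlany *et al.* [5] derived the same Hamiltonian for cold atoms and solved it in all sectors at $t_1=1$, $V=0$. By diagonalizing short chains they saw the paired state give way to a ferromagnet as the repulsion grows. The corresponding transition at $t_1=0$ was studied in [6], and the half-filled system in [7]. The point $t_1=1$, $V=0$ is also equivalent to the folded XXZ model [8], whose integrable extension [9] has an interaction different from that of [4]. For general $t_1$ and $V$ no Bethe ansatz is known, and we are not aware of any phase boundary that has been proved at finite density.

In this letter we determine two such boundaries for all $0\le t_1\le1$: that of complete phase separation, and that of the region where the ferromagnet is a ground state at every density. Both follow from one identity, which expresses the Hamiltonian through two squares. In a special case each square becomes the supersymmetric chain of Fendley and Schoutens [10], and the top of its spectrum bounds our ground-state energy from below. We then return to $t_1=1$ and compare the paired solution with the true ground state.

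Place the orbital of site $j=1,\dots,L$ at $x=2j-1$ for spin down and at $x=2j$ for spin up. On the resulting chain of $N=2L$ sites the Hamiltonian of [4] is [11]

$$
H_{AB}=-\sum_x\left(c^+_{x-1}c_{x+1}+c^+_{x+1}c_{x-1}\right)(1-t_1n_x)-2V\sum_x(1-n_x)(1-n_{x+1}). \tag{1}
$$

We write $n$ for the number of electrons, $\rho=1-n/N$ for the hole density, and $\tau=1-t_1$. A configuration is a word in 1 (electron) and 0 (hole). On an open chain all fermionic signs disappear if the operators of the odd sites are ordered before those of the even sites. We therefore study

$$
H=-T_0-\tau T_1+VD+\kappa(n_1+n_N). \tag{2}
$$

Here $T_0$ performs the moves $100\leftrightarrow001$ and $T_1$ the moves $110\leftrightarrow011$, all with amplitude one. The operator $D$ counts the interfaces between electrons and holes:

$$
D=\sum_{x=1}^{N-1}(n_x-n_{x+1})^2=2n-2C-n_1-n_N,\qquad C=\sum_{x=1}^{N-1}n_xn_{x+1}. \tag{3}
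$$

The exchange $0\leftrightarrow1$ preserves $D$ and interchanges $T_0$ and $T_1$.

Whether (1) is open or periodic, $H$ differs from $H_{AB}+2V(N-n)$ by boundary terms of bounded norm. Hence the ground-state energy density $e(\rho)=\lim E_0/N$ of (2) does not depend on the end potential $\kappa$, and that of (1) is $e(\rho)-2V\rho$. The thresholds below refer to $e(\rho)$. Statements about finite chains are made for a specified $\kappa$.

We first derive the identity. Let $x_1<\dots<x_n$ be the electron positions, so that electron $i$ has $\lambda_i=x_i-i$ holes on its left. Number the holes from the left as well. A step of electron $i$ to an adjacent empty site exchanges it with hole $j$, where $j$ is the larger of the two values of $\lambda_i$. Define real symmetric matrices $Q_\pm(u,v)$ by giving this step the amplitude $\Gamma_i^\pm w_j$, with

$$
\Gamma_i^-=(-1)^{\sum_{l<i}\lambda_l},\qquad \Gamma_i^+=(-1)^{\sum_{l>i}\lambda_l},\qquad w_j=\begin{cases}u,& j\text{ even},\\ v,& j\text{ odd}.\end{cases} \tag{4}
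$$

Signs of this kind were used by Stanley on the lattice of partitions [12]. Note that the weights are attached to the moving holes and not to the bonds of the lattice.

The square of $Q_\pm$ is a sum over two-step paths, which are of four types.

(a) An electron steps and returns. This gives $w_j^2$ for every interface, where $j$ is the hole at that interface. Call the sum $D_w$.

(b) An electron steps twice in the same direction. This is a move of $T_0$, with amplitude $w_jw_{j+1}=uv$.

(c) Two different electrons step, and both orders are possible. The two paths have equal weights. Exactly one of the two signs $\Gamma$ depends on the position of the other electron, so the paths cancel.

(d) Two different electrons step, and only one order is possible. This happens only when adjacent electrons $i$ and $i+1$ pass the same hole $j$, which is a move of $T_1$. In $110\to011$, first $\lambda_{i+1}$ and then $\lambda_i$ goes from $j-1$ to $j$. The amplitude is $(-1)^{j-1}w_j^2$ for $Q_-$ and $(-1)^jw_j^2$ for $Q_+$.

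Let $T_w$ be $T_1$ with each element multiplied by $(-1)^jw_j^2$. We have shown that

$$
Q_\pm(u,v)^2=D_w+uv\,T_0\pm T_w . \tag{5}
$$

If the two squares are added with $u$ and $v$ interchanged, the dependence on the parity of $j$ drops out:

$$
\tfrac12\left[Q_-(u,v)^2+Q_+(v,u)^2\right]=\frac{u^2+v^2}{2}\,D+uv\,T_0+\frac{v^2-u^2}{2}\,T_1 . \tag{6}
$$

Consider first the attractive side, with $\kappa=0$. Put $V_c=\sqrt{1+\tau^2}$, $u=\sqrt{V_c+\tau}$ and $v=-\sqrt{V_c-\tau}$. Then $uv=-1$, and (6) becomes

$$
H=\tfrac12\left[Q_-(u,v)^2+Q_+(v,u)^2\right]+(V-V_c)D . \tag{7}
$$

The configuration $1\cdots10\cdots0$ has mean energy $V$. Consequently, for every $N$, every $n$ and every ground state,

$$
0\le E_0\le V\quad(V\ge V_c),\qquad\qquad \langle D\rangle\le\frac{V}{V-V_c}\quad(V>V_c). \tag{8}
$$

Above $V_c$ the chain therefore consists of completely full and completely empty domains, and their mean number stays bounded as $N\to\infty$.

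To see that $V_c$ cannot be lowered, take two holes at an odd distance $r$ in an infinite full chain, with an amplitude $\psi_r$ independent of their center. The equation $H\psi=0$ reads

$$
(V-1)\psi_1=\tau\psi_3,\qquad 2V\psi_r=\tau(\psi_{r-2}+\psi_{r+2})\quad(r\ge3). \tag{9}
$$

At $V=V_c$ it is solved by $\psi_1=1$ and $\psi_{r+2}=z\psi_r$, with $z=\tau/(1+V_c)<1$. Restrict this solution to configurations with both holes inside an interval of length $\ell$. Its squared norm grows like $\ell$. Only the moves cut by the restriction contribute to $\langle\psi|H|\psi\rangle$, and their sum is bounded because $z<1$.

Since $D\ge2$, the normalized packet has energy at most $O(1/\ell)-2(V_c-V)$ when $V<V_c$. Fix $\ell$ so that this is negative. Place $\epsilon N$ disjoint packets in a full region, with $\epsilon>0$ small, and collect the remaining holes in one block. This gives $e(\rho)<0$.

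On the other hand, the row sums of $T_0$ and of $T_1$ are at most $D$. Any state with $\langle D\rangle=o(N)$ thus has zero energy density. We conclude that *for every $0<\rho<1$, the completely separated state minimizes the energy density if and only if $V\ge\sqrt{1+(1-t_1)^2}$.* At $t_1=1$ this is the value $V=1$ of [4].

We turn to the repulsive side, where we use (6) with $u=v=1$. Up to the phases of the basis states, each $Q_\pm(1,1)^2$ is the Hamiltonian of Fendley and Schoutens [10]. The spectrum they found is summarized by

$$
Q_\pm(1,1)^2\simeq\sum_{k=1}^L\sigma_k^2\,(n_{2k-1}-n_{2k})^2,\qquad \sigma_k=2\cos\frac{\pi k}{N+1}, \tag{10}
$$

where $\simeq$ denotes unitary equivalence at fixed $n$. Their method was the nested Bethe ansatz. An algebraic approach allowing inhomogeneous couplings is given in [13], where a boson-fermion form of the model is also noted. Our bound requires that no eigenvalue be missed, so we give a short independent proof of (10).

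Multiplying each basis state by $\prod_i\epsilon_i^{x_i}$, with $\epsilon_i=\pm1$, multiplies every step of electron $i$ by $\epsilon_i$. Signs that depend only on $i$ are therefore irrelevant. In particular $Q_+(1,1)$ is equivalent to $Q_-(1,1)$ by reflection of the chain. Also, $\Gamma_i^-$ may be replaced by the parity of the number of electrons on *odd* sites to the left of electron $i$. It may equally be replaced by the corresponding parity for *even* sites, since the two differ by $(-1)^{i-1}$.

Let $f_l$ be Jordan-Wigner fermions built on the odd sites $2l-1$ alone, and let $b_k$ be hard-core bosons on the even sites $2k$. For a real $L\times L$ matrix $A$ define

$$
R(A)=\sum_{k,l}A_{kl}\left(b_k^+f_l+f_l^+b_k\right). \tag{11}
$$

If $A$ is upper bidiagonal, $R(A)$ moves an electron by one site. The weights on successive bonds are $A_{11},A_{12},A_{22},\dots$, and the sign is the odd-site parity. Thus $Q_-(1,1)\simeq R(A_0)$, where $A_0$ has ones on both diagonals. The singular values of $A_0$ are the positive eigenvalues of the adjacency matrix of an $N$-site path, namely the $\sigma_k$.

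There are two equivalences:

$$
R(AO)\simeq R(A)\quad(O\text{ orthogonal}),\qquad R(A^T)\simeq R(A)\quad(A\text{ upper bidiagonal}). \tag{12}
$$

The first is a rotation of the fermions. For the second, pass from the odd-site to the even-site parity. This makes the even sites fermionic and the odd sites bosonic, and the relabeling $2k-1\leftrightarrow2k$ then gives $R(A^T)$.

For upper bidiagonal $A$, successive rotations of the columns $(1,2),(2,3),\dots$ remove the superdiagonal and produce a lower bidiagonal matrix $AO$. Put $A'=(AO)^T$. This is the basic step of the zero-shift QR algorithm for singular values [14]. It preserves the singular values, and $R(A')\simeq R(A)$ by (12).

Let $S_k(A)$ be the sum of the squared entries in the first $k$ columns. The columns of $A'$ have the same norms as the rows of $A$, so $S_k(A')=S_k(A)+A_{k,k+1}^2$. Under iteration $S_k$ remains bounded by $\sum_l\sigma_l^2$, which forces every superdiagonal entry to tend to zero. A subsequence of the iterates of $A_0$ therefore converges to a diagonal matrix, with entries $\pm\sigma_k$ in some order.

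By continuity the spectrum of $R$ at fixed $n$ is unchanged in the limit. Finally, the operators $b_k^+f_k+f_k^+b_k$ anticommute for different $k$, and their squares are $(n_{2k-1}-n_{2k})^2$. This proves (10).

At most $n$ terms of (10) can be nonzero. Together with (6), this gives

$$
D+T_0\le\sum_{k=1}^n\sigma_k^2\qquad(n\le L). \tag{13}
$$

If all electrons have the same spin, $D+T_0$ is the free-fermion operator with one-body matrix $A_0^TA_0$ or $A_0A_0^T$. The two polarized Fermi seas therefore attain equality in (13).

Now put $U=-V$. For $n\le L$ and $\kappa=1-U$, Eq. (3) gives

$$
H=-(D+T_0)+\tau(2C-T_1)+2(U-1-\tau)C-2(U-1)n . \tag{14}
$$

Each pair $11$ allows at most two moves of $T_1$, so $2C-T_1$ is diagonally dominant and hence nonnegative. Both $C$ and $T_1$ annihilate polarized states. For $U\ge1+\tau$ the polarized Fermi seas thus minimize all the terms of (14) at once, and

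$$
E_0=2Vn-2\sum_{k=1}^n\cos\frac{2\pi k}{N+1}. \tag{15}
$$

For $U>1+\tau$ there are no other ground states. Indeed, (14) then forces $\langle C\rangle=0$. By the Perron-Frobenius theorem, the ground space is spanned by vectors that are each strictly positive on one class of mutually accessible configurations. If both spins are present, two consecutive electrons lie at an odd distance, and moves of $T_0$ bring them into contact. Such a class has $\langle C\rangle>0$ and is excluded. Within a polarized sector the minimum is unique, since the $\sigma_k$ are distinct and positive.

When the number of holes $\bar n=N-n$ is below $L$, take $\kappa=U-\tau$ and let $\bar C$ count the pairs $00$. Then

$$
H=-\tau(D+T_1)+(2\bar C-T_0)+2(U-1-\tau)\bar C-2(U-\tau)\bar n+2\kappa . \tag{16}
$$

After the exchange $0\leftrightarrow1$ the same argument applies, with the same threshold. For $\tau>0$ and $U>1+\tau$ there are exactly two ground states, in each of which one spin band is full. For $\tau=0$ and $U>1$ the ground space is spanned by the $\binom{n+1}{\bar n}$ frozen configurations without adjacent holes, which include the polarized ones.

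Combining the two cases, we find that *for all $0\le t_1\le1$ and $V\le t_1-2$, a fully polarized state is a ground state at every density, and $e(\rho)=e_F(\rho)$, where*

$$
e_F(\rho)=\begin{cases}2V\rho-\dfrac{1-t_1}{\pi}\sin2\pi\rho, & \rho\le\frac12,\\[2mm] 2V(1-\rho)-\dfrac1\pi\sin2\pi(1-\rho), & \rho\ge\frac12 .\end{cases} \tag{17}
$$

The magnetic order is of Ising type, since (1) has no spin-rotation symmetry. At $\rho=1/2$ the slope of (17) jumps, and the system is an insulator with charge gap $4|V|-2(2-t_1)$. At the other densities $0<\rho<1$ it is a ferromagnetic metal, except in the frozen case $t_1=1$, $\rho<1/2$.

The condition $V\le t_1-2$ is optimal. At any $V$, the function $e_F$ is the lowest energy density of the polarized states. The difference $e-e_F\le0$ is nondecreasing in $U$, because $C,\bar C\ge0$. So each density has a threshold $U_F(\rho)$, with $e=e_F$ precisely for $U\ge U_F(\rho)$.

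To bound $U_F$ from below for $\rho\ge1/2$, introduce Jordan-Wigner fermions $d_x$ along the whole chain. Then $\sum_x(d^+_{x-1}d_{x+1}+{\rm h.c.})=T_0-T_1$. Fill the momenta $|p|<\theta=\pi(1-\rho)$, so that $\langle d_x^+d_{x+r}\rangle=\sin(r\theta)/\pi r$. Wick's theorem gives, per site,

$$
\langle T_0-T_1\rangle=\frac{\sin2\theta}{\pi},\qquad \langle C\rangle=\frac{\theta^2-\sin^2\theta}{\pi^2},\qquad \langle T_1\rangle=\frac{2\sin\theta\,(\sin\theta-\theta\cos\theta)}{\pi^2}. \tag{18}
$$

This trial state has energy density $e_F+2U\langle C\rangle-(1+\tau)\langle T_1\rangle$. For $\rho\le1/2$ the same construction with holes gives the same difference from $e_F$. With $\theta=\pi\min(\rho,1-\rho)$ we obtain

$$
(2-t_1)\,\frac{\sin\theta\,(\sin\theta-\theta\cos\theta)}{\theta^2-\sin^2\theta}\;\le\;U_F(\rho)\;\le\;2-t_1 . \tag{19}
$$

The fraction is $1-2\theta^2/15+O(\theta^4)$. Hence *for any $V>t_1-2$ the polarized state fails to be the ground state when $\rho$ is close enough to 0 or 1.*

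At $t_1=0$ the threshold at half filling also follows. Exchanging $0\leftrightarrow1$ on the odd sites alone preserves $T_0+T_1$ and sends $D$ to $N-1-D$. Up to a constant and end terms, this reverses the sign of $V$. The two polarized half-filled states become the full and the empty chain. Half filling becomes the condition that both sublattices have equally many holes, which the packets built from (9) satisfy. Our result on phase separation therefore gives $U_F(1/2)=\sqrt2$.

The critical repulsion $2U_F$ at $t_1=0$ is thus $4$ in the dilute limit and $2\sqrt2$ at half filling. To our knowledge these two values go back to the two-body and finite-size analysis of [6]. The bounds above show that no many-body instability precedes them.

We finally return to $t_1=1$ and take $\kappa=V$. The electrons divide the chain into gaps $l=0,\dots,n$. Write the number of holes in gap $l$ as $2m_l+s_l$, where $s_l=1$ marks an unpaired hole and $s_l=0$ otherwise. All the $s_l$ are conserved [5]. Let $\phi_l^+$ raise $m_l$ by one with unit amplitude, and let $P_l$ project on $m_l=0$. In the sector $s$ we have $H=2Vn+K_s$, with

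$$
K_s=-\sum_{l=1}^n\left(\phi^+_{l-1}\phi_l+\phi_l^+\phi_{l-1}\right)+2U\sum_{l=1}^{n-1}(1-s_l)P_l . \tag{20}
$$

For $s=0$, replacing each pair by one empty site turns (20) into the XXZ chain that underlies the Bethe equations of [4].

Suppose that two inner gaps $i\ne j$ contain unpaired holes. Let $\psi$ be the positive normalized ground state of that sector, with $K_s\psi=E\psi$. Put $p_l=\langle\psi|P_l|\psi\rangle>0$, and label the two gaps so that $p_i\ge p_j$. Replacing the two unpaired holes by one additional pair preserves $N$ and $n$. It leads to a sector with the operator $K'=K_s+2U(P_i+P_j)$. We show that this sector has a lower energy if $U<2/9$.

Since $[\phi_l,\phi_l^+]=P_l$ and $[P_l,\phi_l^+]=-\phi_l^+P_l$, we have

$$
(K_s-E)\phi_l^+\psi=-P_l(\phi^+_{l-1}+\phi^+_{l+1})\psi-2U(1-s_l)\phi_l^+P_l\psi . \tag{21}
$$

For an end gap, the missing neighbor and the last term are omitted. Put $B=\phi^+_{i-1}+\phi^+_{i+1}$ and $\eta=P_iB\psi$, so that $(K_s-E)\phi_i^+\psi=-\eta$. This vector is orthogonal to $\phi_i^+\psi$. For $U<0$ the trial state $\phi_i^+\psi$ therefore has mean value $E+2Up_j<E$ of $K'$.

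For $0\le U<2/9$ take $\chi=\phi_i^+\psi+\frac12B\psi$. All components of (21) are now nonpositive, so $\langle\chi|K_s-E|\chi\rangle\le-\|\eta\|^2$. Moreover $P_i\chi=\eta/2$. We also have $\|P_j\chi\|\le2\sqrt{p_j}$, because $\|P_j\phi_l^+\psi\|\le\sqrt{p_j}$ for every $l$. Positivity of $\psi$ gives $\|\eta\|^2\ge2p_i$. Altogether,

$$
\langle\chi|K'-E|\chi\rangle\le-\left(1-\frac U2\right)\|\eta\|^2+8Up_j\le(9U-2)\,p_i<0 . \tag{22}
$$

Thus *at $t_1=1$ and $V>-2/9$, every ground state has at most one unpaired hole between its first and last electrons.* A single such hole changes only one term of (20), so $e(\rho)$ is the energy density of the paired sector. This justifies the restriction made in [4] for all attractive and for weakly repulsive interactions.

The Mott phase behaves differently. At $\rho=2/3$ and $U=1$ the paired sector is the Heisenberg antiferromagnet on $2n$ sites. By Hulthén's result [15], the lowest value of $K_s/n$ in it tends to $2-4\ln2\approx-0.773$, and this can only grow with $U$. The polarized state has $K_s/n\to-3\sqrt3/2\pi\approx-0.827$ for all $U$. Throughout $V<-1$, the Mott insulator therefore lies at least $0.054$ per electron above the ferromagnetic metal. It survives only as the lowest state of its conserved sector.

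In summary, the identity (6) fixes the ground-state energy of the model (1), for all densities and all $0\le t_1\le1$, in the regions $V\ge\sqrt{1+(1-t_1)^2}$ and $V\le t_1-2$. Neither threshold can be improved. The conjecture of [4] is confirmed for phase separation, whose boundary is now known exactly. At strong repulsion the ground state is instead ferromagnetic, and the commensurate insulator occurs at $\rho=1/2$ rather than at $\rho=2/3$.

Several questions remain open between the two thresholds. At a general density $U_F(\rho)$ is only bracketed by (19). At $t_1=1$ we have not located the end of the paired phase within $-1\le V\le-2/9$. For $t_1<1$ our results do not determine the superconducting exponents, and they do not exclude the coexistence of two partially filled liquids just below $V_c$.

&nbsp;

[1] J. E. Hirsch, Physica C **158**, 326 (1989).

[2] R. Z. Bariev, J. Phys. A **24**, L549 (1991).

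[3] R. Z. Bariev, A. Klümper, A. Schadschneider and J. Zittartz, J. Phys. A **26**, 1249 (1993).

[4] F. C. Alcaraz and R. Z. Bariev, arXiv:cond-mat/9706229.

[5] R. W. Chhajlany, P. R. Grzybowski, J. Stasińska, M. Lewenstein and O. Dutta, Phys. Rev. Lett. **116**, 225303 (2016); arXiv:1508.00404.

[6] A. Ghosh and S. Yarlagadda, Phys. Rev. B **90**, 045140 (2014).

[7] H. B. Xavier *et al.*, *Emergent dipole field theory in atomic ladders*, arXiv:2407.21019.

[8] L. Zadnik and M. Fagotti, SciPost Phys. Core **4**, 010 (2021).

[9] B. Pozsgay, T. Gombor and A. Hutsalyuk, Phys. Rev. E **104**, 064124 (2021).

[10] P. Fendley and K. Schoutens, J. Stat. Mech. P02017 (2007); arXiv:cond-mat/0612270.

[11] The last factor in Eq. (1) of [4] is printed as $1-n_{j,-\sigma}$. The Bethe equations and energies of that paper require the same site index as in its hopping term, $1-n_{j+(1+\sigma)/2,-\sigma}$. This reading gives our Eq. (1).

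[12] R. P. Stanley, Adv. Appl. Math. **34**, 880 (2005).

[13] P. Fendley and B. Pozsgay, SciPost Phys. **16**, 102 (2024); arXiv:2310.19897.

[14] J. Demmel and W. Kahan, SIAM J. Sci. Stat. Comput. **11**, 873 (1990).

[15] L. Hulthén, Ark. Mat. Astron. Fys. **26A**, No. 11 (1938). The ground-state energy of the spin-$\frac12$ chain $\sum_x\mathbf S_x\cdot\mathbf S_{x+1}$ is $\frac14-\ln2$ per site.
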